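\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\eps{\varepsilon}
\def\ga{\gamma}
\def\la{\lambda}
\def\pr{\mathbb P}
\def\ex{\mathbb E}
\def\cD{\mathcal D}
\numberwithin{equation}{section}

\begin{document}
\title[Degrees in the random pairing model]{On Pittel's degree theorem for the Bollob\'as--Riordan random pairing model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(j)$ be the degree of vertex $j$ in the preferential attachment graph $G_m^n$, and let $W_k$ be the partial sums of independent exponentials with mean $1$. Pittel proved, with polynomial error bounds, that $D(j)$ is asymptotic to $\cD(j)=2(mn)^{1/2}\bigl(W_{mj}^{1/2}-W_{m(j-1)}^{1/2}\bigr)$ uniformly for $j\le n^{\frac{m}{m+2}-\eps}$, and he bounded the least of these degrees from below. We give a short proof. A union bound over the spacings of a uniform sample shows that $D(j)^{1/2}$ and $\cD(j)^{1/2}$ differ by $O(\log n)$ for all $n$ vertices at once. Both parts of the theorem follow, with fewer restrictions on the exponents. We also find the limit law of the least degree.
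\end{abstract}

\maketitle

\section{Definitions, main results}

Preferential attachment was put forward by Barab\'asi and Albert \cite{BarAlb} to explain the heavy-tailed degrees of real networks. Bollob\'as and Riordan \cite{BolRio} turned it into a precise random graph, whose degree sequence was determined by Bollob\'as, Riordan, Spencer and Tusn\'ady \cite{BRST}. This note concerns the degrees of the oldest vertices.

The graph $G_1^t$ on $[t]$ is built from $G_1^{t-1}$ by adding vertex $t$ and one edge, starting from the graph with no vertices. The new edge joins $t$ to $s<t$ with probability $\deg(s)/(2t-1)$, and is a loop at $t$ with probability $1/(2t-1)$. Loops count twice in degrees. Throughout, $m\ge1$ is fixed and $N:=mn$. Merging the vertices $m(j-1)+1,\dots,mj$ of $G_1^N$ into one vertex $j$, for each $j\in[n]$, gives $G_m^n$. We write $D(j)$ for the degree of $j$ in $G_m^n$.

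There is also a static description \cite{BolRio}. Pair $2N$ points of a line into $N$ chords, uniformly at random, and cut the line just after each right endpoint. With the resulting $N$ groups of points as vertices and the chords as edges, we get a graph distributed as $G_1^N$. Indeed, a uniform pairing with $t$ chords arises from one with $t-1$ chords by appending a last point and putting its partner into one of the $2t-1$ gaps at random. Of these gaps, $\deg(s)$ give an edge to $s$, and one gives a loop. To produce a uniform pairing, Bollob\'as and Riordan take independent $[0,1]$-uniform points $X_1,\dots,X_{2N}$ and match $X_{2i-1}$ with $X_{2i}$.

Let $w_1,w_2,\dots$ be independent exponentials with mean $1$, and put $W_0=0$, $W_k=w_1+\dots+w_k$ and
\begin{equation}\label{calD}
\cD(j):=2N^{1/2}\bigl(W_{mj}^{1/2}-W_{m(j-1)}^{1/2}\bigr).
\end{equation}
Sums of exponentials already appear in Bollob\'as and Riordan's treatment of the maximum degree \cite[Thm 17]{BolRioS}. Pek\"oz, R\"ollin and Ross \cite{PRR} showed, with rates, that \eqref{calD} gives the joint limit law of any fixed number of degrees, and they proved convergence in sequence spaces; see also Acan and Hitczenko \cite{AcaHit}. Pittel \cite[Thm 2.1]{Pit} constructed $G_m^n$ from $\mathbf W=\{W_k\}$ and proved that $D(j)/\cD(j)\to1$, at a polynomial rate, uniformly over the first $n^{\frac m{m+2}-\eps}$ vertices.

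Our aim is a simpler proof of that theorem. The argument in \cite{Pit}, the only one we know of, conditions on $\mathbf W$. The in-degree of $j$ becomes a sum of independent indicators whose mean involves $\sum_{i>mj}W_i^{-1/2}$. This random sum is split in two, one part being handled by concentration and the other by negative moments. A conditional Chernoff bound is then integrated over $\mathbf W$. A last, separate step bounds the lower tail of $\min_j\cD(j)$.

We keep a version of that last step and replace the others by one observation. In the Bollob\'as--Riordan picture a vertex is an interval, and its degree is the number of points $X_i$ in the interval. In a uniform sample \emph{every} interval holds about the right number of points. So it is irrelevant how the pairing selected our intervals, and no conditioning is needed.

In Section 2.1 (Theorem \ref{all}) this gives $|D(j)^{1/2}-\cD(j)^{1/2}|\le4\log n$ for all $j\in[n]$. In Section 2.2 (Theorem \ref{main}) we deduce Pittel's theorem, for the same coupling as in \cite{Pit} and for a wider range of exponents. Section 2.3 is not needed for the proof. There we find the limit law of the least degree (Corollary \ref{limit}), which shows that the informal closing sentence of \cite[Thm 2.1]{Pit} needs a small correction.

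The use of interval lengths as proxies for degrees goes back to Bollob\'as and Riordan \cite{BolRio}, \cite{BolRioS}, and the study of uniform spacings through exponential sums is classical, see Pyke \cite{Pyk}. We need two standard facts about $W_k$, and include their proofs. The second is Chernoff's bound, in the square-root form known for the binomial distribution from Okamoto \cite{Oka}.

\begin{lemma}\label{order}
The vector $(W_k/W_{M+1})_{k\in[M]}$ is independent of $W_{M+1}$, and is distributed as the increasing rearrangement of $M$ independent $[0,1]$-uniforms.
\end{lemma}

\begin{proof}
The density of $(W_1,\dots,W_{M+1})$ is $e^{-s}$ on $\{0<s_1<\dots<s_M<s\}$. The substitution $s_k=su_k$ turns it into the product $M!\cdot(s^Me^{-s}/M!)$ on $\{0<u_1<\dots<u_M<1\}\times\{s>0\}$.
\end{proof}

\begin{lemma}\label{chernoff}
For all integers $d\ge1$ and all $t>0$,
\[
\pr\bigl(|W_d^{1/2}-d^{1/2}|\ge t\bigr)\le 2e^{-t^2}.
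\]
\end{lemma}

\begin{proof}
For $u>0$ put $z=1-u^{-2}$, so that $\ex[e^{zW_d}]=u^{2d}$. By Markov's inequality and $\log u\le u-1$, the probabilities $\pr(W_d\ge u^2d)$ for $u>1$, and $\pr(W_d\le u^2d)$ for $u<1$, are at most
\[
u^{2d}e^{-d(u^2-1)}\le e^{-d(u-1)^2}.
\]
Take $u=1\pm td^{-1/2}$. (If $t\ge d^{1/2}$, the lower tail has probability $0$.)
\end{proof}

As in \cite{KMP}, an event holds \emph{quite surely} (q.s.) if it fails with probability $O(n^{-K})$ for every fixed $K$. It holds \emph{with high probability} (whp) if it fails with probability $o(1)$.

\section{Vertex degrees}

We couple the graph with $\mathbf W$ as follows. Let
\[
r_k:=(W_k/W_{N+1})^{1/2},\qquad 0\le k\le N.
\]
Given $\mathbf W$, let $\la_1,\dots,\la_N$ be independent, with $\la_k$ uniform on $(0,r_k)$. The chords are $(\la_k,r_k)$, $k\in[N]$. Squaring all the endpoints gives exactly the construction in \cite[Section 2]{Pit}. Since squaring preserves order, the pair $(G_m^n,\mathbf W)$ is the same there and here.

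For two independent uniforms, the square of the larger one is uniform and, given the larger one, the smaller is uniform below it. So, by Lemma \ref{order}, our chords are distributed as the chords $\{X_{2i-1},X_{2i}\}$ listed in the order of their right endpoints. In particular they generate $G_m^n$, and their $2N$ endpoints
\[
U_1<U_2<\dots<U_{2N}
\]
are distributed as an ordered uniform sample. Put $U_0=0$ and $U_{2N+1}=1$.

The degree $D(j)$ is the number of endpoints in $(r_{m(j-1)},r_{mj}]$. Both ends of this interval are among the $U_k$. Thus for each $j\in[n]$ there are random indices $0\le p<q\le 2N$ with
\begin{equation}\label{pq}
r_{m(j-1)}=U_p,\qquad r_{mj}=U_q,\qquad D(j)=q-p.
\end{equation}

\subsection{A uniform estimate for all $n$ degrees}

\begin{theorem}\label{all}
Quite surely,
\begin{equation}\label{sqrt}
\bigl|D(j)^{1/2}-\cD(j)^{1/2}\bigr|\le4\log n,\qquad\forall\,j\in[n].
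\end{equation}
\end{theorem}

\begin{proof}
Let $T$ be distributed as $W_{2N+1}$ and independent of everything above, and put $S_k:=TU_k$. By Lemma \ref{order}, $(S_k)_{k\le2N+1}$ has the same law as $(W_k)_{k\le 2N+1}$. Let $t=\log n$. By Lemma \ref{chernoff} and the union bound, the inequalities
\begin{equation}\label{good}
\begin{aligned}
\bigl|(S_q-S_p)^{1/2}-(q-p)^{1/2}\bigr|&\le t,\qquad\forall\ 0\le p<q\le2N+1,\\
\bigl|W_{N+1}^{1/2}-(N+1)^{1/2}\bigr|&\le t
\end{aligned}
\end{equation}
all hold with probability $1-O(N^2e^{-t^2})$, that is, q.s. (The $S_k$ depend on $\mathbf W$, but this does not affect a union bound.) Assume \eqref{good}; the rest is deterministic.

Take $j\in[n]$, and $p,q$ as in \eqref{pq}. Then
\[
\cD(j)=2(NW_{N+1})^{1/2}(U_q-U_p)=\theta\cdot(S_q-S_p),\qquad
\theta:=\frac{(W_{N+1}/N)^{1/2}}{T/(2N)}.
\]
As $T=S_{2N+1}-S_0$, \eqref{good} shows that $(W_{N+1}/N)^{1/2}$ and $(T/(2N))^{1/2}$ are both within $(t+1)N^{-1/2}$ of $1$. Hence $|\theta^{1/2}-1|\le2tN^{-1/2}$ for large $n$. Since $q-p=D(j)\le2N$, we conclude that, for large $n$,
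\[
\bigl|\cD(j)^{1/2}-D(j)^{1/2}\bigr|\le\theta^{1/2}t+|\theta^{1/2}-1|(2N)^{1/2}
\le\bigl(\theta^{1/2}+2\sqrt2\bigr)t\le4t.\qedhere
\]
\end{proof}

\subsection{The first $n^{\frac{m}{m+2}-\eps}$ vertices}

\begin{theorem}\label{main}
Fix $a\in(0,m/(m+2))$, and let
\[
j_n=\lfloor n^a\rfloor,\qquad \ga=\frac12\Bigl(1-\frac{a(m+2)}m\Bigr)=\frac{1-a}2-\frac am.
\]
{\bf (1)} If $0\le\delta<\ga/2$ and $\Delta<m(\ga-2\delta)$, then for all large $n$
\[
\pr\Bigl(|D(j)-\cD(j)|\le n^{-\delta}\cD(j),\ \ \forall\,j\le j_n\Bigr)\ge1-n^{-\Delta}.
\]
{\bf (2)} If $b<\ga$ and $\Delta_1<m(\ga-b)$, then for all large $n$
\[
\pr\Bigl(\min_{j\le j_n}D(j)>n^b\Bigr)\ge1-n^{-\Delta_1}.
\]
\end{theorem}

\noindent{\bf Note.} These are the two estimates of \cite[Thm 2.1]{Pit}, where it is assumed in addition that $\Delta<(1-a)/2-\delta$ and $\Delta_1<\Delta$.

\begin{proof}
In view of Theorem \ref{all}, we only need to know that no $\cD(j)$ with $j\le j_n$ is small. For this we follow the last step of Pittel's proof. Let $\Omega_j:=W_{mj}-W_{m(j-1)}$. It is a sum of $m$ independent exponentials, so $\pr(\Omega_j\le y)\le\pr(w_1\le y)^m\le y^m$. By Lemma \ref{chernoff}, $W_{mj_n}^{1/2}\le2(mj_n)^{1/2}$ with probability at least $1-2e^{-mj_n}$. On that event
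\begin{equation}\label{ratio}
\cD(j)=\frac{2(mn)^{1/2}\,\Omega_j}{W_{mj}^{1/2}+W_{m(j-1)}^{1/2}}\ge\frac12\,n^{(1-a)/2}\,\Omega_j,\qquad\forall\,j\le j_n.
\end{equation}
Since $n^a\bigl(2xn^{-(1-a)/2}\bigr)^m=(2xn^{-\ga})^m$, the union bound gives
\begin{equation}\label{small}
\pr\Bigl(\min_{j\le j_n}\cD(j)\le x\Bigr)\le(2xn^{-\ga})^m+2e^{-mj_n},\qquad\forall\,x>0.
\end{equation}

{\bf (1)} Take $x=(12n^{\delta}\log n)^2$. If \eqref{sqrt} holds and $\cD(j)>x$, then $(D(j)/\cD(j))^{1/2}$ is within $n^{-\delta}/3$ of $1$, and so $D(j)/\cD(j)$ is within $n^{-\delta}$ of $1$. By Theorem \ref{all} and \eqref{small}, the probability that this fails for some $j\le j_n$ is
\[
O\bigl(n^{-m(\ga-2\delta)}\log^{2m}n\bigr)=o(n^{-\Delta}).
\]

{\bf (2)} All degrees are at least $1$, so we may assume that $b\ge0$. Take $x=(n^{b/2}+4\log n)^2$. If \eqref{sqrt} holds and $\cD(j)>x$, then $D(j)>n^b$. By Theorem \ref{all} and \eqref{small}, the probability that this fails for some $j\le j_n$ is
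\[
O\bigl(n^{-m(\ga-b)}\log^{2m}n\bigr)=o(n^{-\Delta_1}).\qedhere
\]
\end{proof}

\subsection{The least of the first $j_n$ degrees}

We keep the notation of Theorem \ref{main}, and show that the condition $b<\ga$ cannot be relaxed.

\begin{corollary}\label{limit}
For every fixed $x>0$,
\[
\lim_{n\to\infty}\pr\Bigl(\min_{j\le j_n}D(j)>xn^{\ga}\Bigr)=\exp\Bigl(-\frac{2x^m}{(m+2)\,m!}\Bigr).
\]
\end{corollary}

\begin{proof}
The right side is continuous in $x$, and $\log n=o(n^{\ga/2})$. So by Theorem \ref{all} we may replace $D(j)$ with $\cD(j)$. Let $k_n=\lfloor n^{a/2}\rfloor$. Halving $a$ increases $\ga$, so \eqref{small} shows that whp $\cD(j)>xn^\ga$ for all $j\le k_n$. By the identity in \eqref{ratio} and the strong law of large numbers,
\[
\max_{k_n<j\le j_n}\Bigl|\frac{\cD(j)}{(n/j)^{1/2}\,\Omega_j}-1\Bigr|\to0\quad\text{in probability}.
\]
It remains to find the limiting probability that $\Omega_j>y_j:=xn^{\ga}(j/n)^{1/2}$ for all $j\in(k_n,j_n]$. The $\Omega_j$ are independent, with density $y^{m-1}e^{-y}/(m-1)!$, and $y_j\le xn^{-a/m}\to0$. Hence this probability equals
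\[
\prod_{k_n<j\le j_n}\Bigl(1-(1+o(1))\frac{y_j^m}{m!}\Bigr),
\]
with $o(1)$ uniform in $j$. Finally,
\[
\sum_{k_n<j\le j_n}y_j^m=x^mn^{-a(m+2)/2}\sum_{k_n<j\le j_n}j^{m/2}\to\frac{2x^m}{m+2}.\qedhere
\]
\end{proof}

\noindent{\bf Note.} For $a=\frac m{m+2}-\eps$ we have $\ga=\frac{\eps(m+2)}{2m}$. The closing sentence of \cite[Thm 2.1]{Pit} summarizes part {\bf (2)} by giving $n^{\ga}$ itself as a whp lower bound for the first $j_n$ degrees. By Corollary \ref{limit}, this bound holds with limiting probability $\exp\bigl(-2/((m+2)\,m!)\bigr)<1$, so the exponent there should be read as $\ga-o(1)$. The corollary also gives the best possible form of the statement: for any $\omega(n)\to\infty$, whp all these degrees exceed $n^{\frac{\eps(m+2)}{2m}}/\omega(n)$.

\end{document}
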